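\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\pl}{\langle\!\langle}
\newcommand{\pr}{\rangle\!\rangle}

\begin{document}
\title{On growth and sign changes in the Fabrykowski-Gupta group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the bounds of Bartholdi and
Pochon on the growth function of the Fabrykowski-Gupta group. The
upper bound comes from one inequality on words and the pigeonhole
principle.

As a by-product, we remove a factor $\log\log n$ from its exponent.
\end{abstract}

\maketitle

\section{Introduction}
One of the first groups of intermediate growth to follow
Grigorchuk's examples~\cite{Gri84} was a two-generated group of
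automorphisms of the ternary tree, due to Fabrykowski and
Gupta~\cite{FG85,FG91}. Bartholdi and Pochon~\cite{BP09} noted that
the original arguments were incomplete, and gave a new proof with
explicit bounds.

Their proof has two parts. A case analysis over three levels of the
tree describes the \emph{incompressible} elements, whose length never
drops when one passes to their states. Arbitrary elements are then
factored into incompressible ones, and the resulting recursive
estimate is solved by induction, using a concave majorant.
Francoeur~\cite{Fra20} extended the method of incompressible elements,
and proved subexponential growth for a large family of spinal groups
on the ternary tree.

The proof given here needs neither incompressible elements nor a
recursive upper estimate. Write $f\lesssim g$ when, for some integer
$M\ge1$, one has $f(n)\le g(Mn)$ for all $n\ge 1$.

\begin{theorem}\label{thm:growth}
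  The growth function $\gamma$ of the Fabrykowski-Gupta group satisfies
  \[
  e^{n^{\frac{\log 3}{\log 6}}}\lesssim\gamma(n)\lesssim
  e^{\frac{n\log\log n}{\log n}}.
  \]
  In particular, this group has intermediate growth.
\end{theorem}

This contains the main theorem of~\cite{BP09}, which has the same
lower bound, and $(\log\log n)^2$ in place of $\log\log n$ in the
upper bound. The application made there, to a question of Longobardi,
Maj and Rhemtulla~\cite{LMR95} on groups without free subsemigroups,
goes through unchanged.

Two observations behind our upper bound are already in~\cite{BP09},
and similar ones are used in~\cite{Fra20}. In terms of the generators
$a,t$ defined below, a change of sign between successive exponents of
$a$ makes two letters merge on the next level; and the exponents of
$t$ reappear on the next level as exponents of $a$. What we add is an
inequality expressing the first observation for \emph{all} words
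(Lemma~\ref{lem:signs}), and a way of counting elements on a single
well-chosen level (Proposition~\ref{prop:criterion}). The argument for
the lower bound is that of Bartholdi and Pochon, and is included for
completeness. No result from the literature is used in the proofs.

\section{Settings}\label{sec:settings}

\subsection{Self-similar groups}
Let $X$ be a set with $d\ge2$ elements. Automorphisms of the rooted
tree $X^*$ act on the right. The \emph{state} $g_v$ of an automorphism
$g$ at a vertex $v$ is defined by $(vu)^g=v^gu^{g_v}$ for $u\in X^*$,
so that
\begin{equation}\label{eq:states}
  (gh)_v=g_v\,h_{v^g}\qquad\text{and}\qquad (g_v)_u=g_{vu}.
\end{equation}
For each $k$, one recovers $g$ from the permutation it induces on the
level $X^k$ and the states $g_v$, $v\in X^k$. A group of automorphisms
is \emph{self-similar} if it contains all states of its elements.

Given a finite symmetric generating set, we write $|g|$ for the word
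length and $\gamma(n)=\#\{g:|g|\le n\}$ for the growth function.
Bounds in the sense of $\lesssim$ do not depend on the generating set.

\subsection{The Fabrykowski-Gupta group}
Let $A=\mathbb Z/3\mathbb Z$. An automorphism $g$ of $A^*$ that fixes
the first level is written $\pl g_0,g_1,g_2\pr$. The Fabrykowski-Gupta
group is generated by the two automorphisms $a,t$ of order $3$ given by
\[
(xu)^a=(x+1)u\quad(x\in A,\ u\in A^*),\qquad t=\pl a,1,t\pr .
\]
Conjugation by $a$ shifts the coordinates cyclically; for instance
$t^a=a^{-1}ta=\pl t,a,1\pr$.

We use the generators $a^{\pm1},t^{\pm1}$, all of length $1$. A
\emph{word} is any finite sequence of these four letters, not
necessarily reduced, and $|w|$ is its number of letters. Each letter
has a \emph{type}, $a$ or $t$, and a \emph{sign}, $\pm1$. A block of
letters of one type equals in the group a single letter or the
identity. Hence types alternate in a \emph{geodesic}, that is, in a
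shortest word for a group element.

The \emph{index} of a $t$-letter in a word $w$ is minus the sum,
modulo $3$, of the signs of the $a$-letters to its left. For $x\in A$,
form a word $w_x$ from $w$ by erasing the $a$-letters and replacing
each letter $t^\varepsilon$, of index $c$ say, by
\begin{equation}\label{eq:rule}
  a^\varepsilon\ \text{ if }x=c,\qquad
  \text{nothing}\ \text{ if }x=c+1,\qquad
  t^\varepsilon\ \text{ if }x=c+2.
\end{equation}
No cancellation is performed. By~\eqref{eq:states}, if $w$ represents
$g$ then $w_x$ represents $g_x$; so the group is self-similar. Each
$t$-letter of $w$ contributes exactly two letters to $w_0,w_1,w_2$
together. For example, $w=tata^{-1}t$ has indices $0,2,0$, and
$w_0=aa$, $w_1=t$, $w_2=tat$.

\section{Subexponential growth of self-similar groups}

Grigorchuk's method~\cite{Gri84} bounds the growth of a group in which
passing to states shortens all long elements by a definite proportion.
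When some elements fail to shorten, it is customary to count them
separately and to treat the others recursively, as
in~\cite{BuP06,BP09,Fra20}. Upper bounds similar to the one below are
known for certain groups acting on the binary tree;
see~\cite{Ers04,Sam26}. We replace the recursion by the familiar device
of choosing a good scale by pigeonhole.

\subsection{Length reduction and codes}
Let $G$ be a finitely generated self-similar group acting on $X^*$,
with $\#X=d$. The \emph{length reduction} of $g\in G$ is the integer,
possibly negative,
\[
\delta(g)=|g|-\sum_{x\in X}|g_x|.
\]
A \emph{run} in a string of symbols is a maximal block of equal
consecutive symbols.

\begin{proposition}\label{prop:criterion}
  Suppose that there are a finite alphabet $\Sigma$, constants $B,C>0$
  and an injective map $\kappa\colon G\to\Sigma^*$ such that each
  string $\kappa(g)$ has length at most $|g|+C$ and has at most
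  $B\delta(g)+C$ runs. Then
  \[
  \gamma(n)\lesssim e^{\frac{n\log\log n}{\log n}}.
  \]
\end{proposition}

\begin{remark}
  An element of length $n$ has only $n$ units of length to lose. On one
  of the first $\frac12\log_dn$ levels it therefore loses
  $O(n/\log n)$. On that level its states are described by a string
  with $O(n/\log n)$ runs, and such strings are few.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Let $n$ be large in terms of $B,C,d$, and put
  $K=\lfloor\frac12\log_dn\rfloor$ and $R=\lfloor 2Bn/K\rfloor$, so
  that $1\le R\le n$. Given $g$ with $|g|\le n$, set
  $L_k=\sum_{v\in X^k}|g_v|$. The $K$ differences
  \[
  L_k-L_{k+1}=\sum_{v\in X^k}\delta(g_v),\qquad 0\le k<K,
  \]
  add up to $L_0-L_K\le n$, so one of them is at most $n/K$. Take the
  first such $k$. The earlier differences are positive, so $L_k\le n$.
  Note also that $d^k\le\sqrt n$.

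  Concatenate the strings $\kappa(g_v)$, $v\in X^k$, in the
  lexicographic order of $v$, ending each with a new separating symbol.
  The resulting string has length at most $n+(C+1)\sqrt n\le 2n$, and
  at most $Bn/K+(C+1)\sqrt n\le R$ runs. It determines $k$ and all the
  states $g_v$, $v\in X^k$. Hence it arises from at most
  $(d^k)!\le n^{\sqrt n}$ elements $g$.

  Such a string can be written $z_1^{m_1}\cdots z_R^{m_R}$, where each
  $z_i$ is one of $q=\#\Sigma+1$ symbols, $m_i\ge0$ and
  $\sum m_i\le2n$. Therefore
  \[
  \gamma(n)\le n^{\sqrt n}\,q^R\binom{2n+R}{R}
  \le n^{\sqrt n}\Bigl(\frac{3eqn}{R}\Bigr)^{R}.
  \]
  Since $R$ is of order $n/\log n$, this gives $\log\gamma(n)=O(F(n))$
  with $F(n)=n\log\log n/\log n$. The implied constant is absorbed by
  $\lesssim$, because $F(Mn)/F(n)\to M$ as $n\to\infty$.
\end{proof}

\section{Growth of the Fabrykowski-Gupta group}
From now on $G=\langle a,t\rangle$ is the group of
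Section~\ref{sec:settings}.

\subsection{Proof of Theorem~\ref{thm:growth}}
We begin with the lower bound, following~\cite{BP09}. Call a word
\emph{balanced} if its exponent sums in $a$ and in $t$ are both
divisible by $3$. Let $\beta(n)\le\gamma(n)$ be the number of elements
represented by balanced words of length at most $n$.

Let $\psi$ be the substitution $a\mapsto t$, $t\mapsto a^{-1}ta$ on
words. Since $t=\pl a,1,t\pr$ and $t^a=\pl t,a,1\pr$, it takes a
balanced word for $g$ to a balanced word for $\pl g,1,1\pr$. Thus, if
$w,w',w''$ are balanced words of length at most $n$ for $g,g',g''$,
then
\[
\psi(w)\,\psi(w')^{a}\,\psi(w'')^{a^2}
\]
is a balanced word for $\pl g,g',g''\pr$. It has at most $3n$ letters
of type $t$, so its length is at most $6n+1$ once its blocks of
$a$-letters are multiplied out. Hence $\beta(6n+1)\ge\beta(n)^3$. Also
$\beta(4)\ge2$, since $t^{-1}a^{-1}ta\ne1$. By induction,
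$\beta(5\cdot6^k-1)\ge2^{3^k}$ for all $k\ge0$. Given $n\ge1$, choose
$k$ with $6^{k-2}<n\le6^{k-1}$; then
\[
\gamma(180n)\ge2^{3^k}=8^{3^{k-1}}\ge e^{n^{\frac{\log3}{\log6}}}.
\]

For the upper bound, take $X=A^2$. The tree $X^*$ consists of the even
levels of $A^*$, and $G$ acts on it faithfully, with the same states.
The length reduction is now
\[
\delta(g)=|g|-\sum_{v\in A^2}|g_v|,
\]
and Proposition~\ref{prop:criterion} reduces the theorem to the
following statement.

\begin{proposition}\label{prop:code}
  There is an injective map $\kappa\colon G\to\{a,t,+,-\}^*$ such that
  each string $\kappa(g)$ has length $|g|+4$ and has at most
  $4\delta(g)+24$ runs.
\end{proposition}

\noindent Its proof rests on one lemma.

\subsection{Length reduction and sign changes}
For a word $w$, let $\sigma(w)\in\{+,-\}^*$ list the signs of its
$a$-letters from left to right. Let $s(w)$ be the number of \emph{sign
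changes}, that is, of pairs of adjacent unequal symbols in $\sigma(w)$.

\begin{lemma}\label{lem:signs}
  If $w$ is any word representing $g\in G$, then
  \[
  |g_0|+|g_1|+|g_2|\le|w|+1-\tfrac12s(w).
  \]
\end{lemma}
\begin{proof}
  Consider the following ways of shortening $w$.
  \begin{itemize}
  \item Multiply out two adjacent $t$-letters. This does not change
    $s(w)$.
  \item Replace $a^\varepsilon a^\varepsilon$ by $a^{-\varepsilon}$.
    This lowers $|w|$ by $1$, and $s(w)$ by at most $2$.
  \item Delete $a^\varepsilon a^{-\varepsilon}$. This lowers $|w|$ by
    $2$, and $s(w)$ by at most $3$.
  \item Delete an $a$-letter at either end of $w$. This lowers $|w|$ by
    $1$, and $s(w)$ by at most $1$.
  \end{itemize}
  None of them increases the right-hand side. None changes the
  left-hand side, since the first three preserve $g$ and the last at
  most permutes $g_0,g_1,g_2$. The lemma is trivial for the empty word,
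  so we may assume that
  \[
  w=t^{\pm1}a^{\varepsilon_1}t^{\pm1}a^{\varepsilon_2}\cdots
  a^{\varepsilon_m}t^{\pm1},\qquad m\ge0.
  \]
  Then $w_0,w_1,w_2$ have $2(m+1)=|w|+1$ letters in all.

  If $\varepsilon_{i+1}=-\varepsilon_i$, the three $t$-letters of the
  subword $t^{\pm1}a^{\varepsilon_i}t^{\pm1}a^{\varepsilon_{i+1}}t^{\pm1}$
  have indices $c',c,c'$ with $c'\ne c$. By~\eqref{eq:rule}, in
  $w_{c+1}$ the middle one disappears, and the outer two become adjacent
  letters of the same type. Different $i$ give different pairs of
  adjacent letters. So $w_0,w_1,w_2$ together consist of at most
  $|w|+1-s(w)$ maximal blocks of letters of one type, and each block
  represents an element of length at most $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:code}}
For each $g\in G$ choose a geodesic $w$. Let $z\in\{a,t\}$ be the type
of its first letter, with $z=a$ if $w$ is empty, and set
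\[
\kappa(g)=z\,\sigma(w)\,z\,\sigma(w_0)\,z\,\sigma(w_1)\,z\,\sigma(w_2).
\]
By~\eqref{eq:rule}, $\sigma(w_x)$ lists the signs of the $t$-letters of
index $x$ in $w$. Thus each letter of $w$ has its sign recorded exactly
once, and $\kappa(g)$ has length $|g|+4$.

The string $\kappa(g)$ determines $w$. Indeed, types alternate in $w$,
so $z$ and $|w|$ give the type of every letter. Next, $\sigma(w)$ gives
the signs of the $a$-letters, and hence the indices of the $t$-letters.
Finally, the $\sigma(w_x)$ give the signs of the $t$-letters. So
$\kappa$ is injective.

It remains to count runs. Applying Lemma~\ref{lem:signs} to geodesics
for $g_0,g_1,g_2$, and then to $w$, we get
\[
\sum_{v\in A^2}|g_v|\le\sum_{x\in A}\bigl(|g_x|+1\bigr)
\le|g|+4-\tfrac12s(w).
\]
Since types alternate in $w$, we have $\sum_x|w_x|\le|g|+1$. Applying
the lemma to the words $w_0,w_1,w_2$ therefore gives
\[
\sum_{v\in A^2}|g_v|\le\sum_{x\in A}\bigl(|w_x|+1-\tfrac12s(w_x)\bigr)
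\le|g|+4-\tfrac12\sum_{x\in A}s(w_x).
\]
Hence $s(w)$ and $\sum_xs(w_x)$ are both at most $2\delta(g)+8$, and the
number of runs of $\kappa(g)$ is at most
\[
8+s(w)+\sum_{x\in A}s(w_x)\le4\delta(g)+24 .
\]
This proves Proposition~\ref{prop:code}, and with it
Theorem~\ref{thm:growth}.\qed

\end{document}
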